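\documentclass[10pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{indentfirst}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Kh}{Kh}
\newcommand{\rKh}{\smash{\overline{\Kh}}}

\title{The Gujral--Wang minimality theorem from a single saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gujral and Wang proved that a proper rational tangle replacement cannot lower the reduced Khovanov rank of a knot whose Khovanov homology has no $2$-torsion. We give an elementary proof that uses one saddle map in place of the computation of the Bar-Natan complexes of rational tangles. The tangle that is inserted need not be rational.
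\end{abstract}

\vspace{15pt}

Shumakovitch's conjecture asserts that the unknot is the only knot whose Khovanov homology has no $2$-torsion \cite[Conjecture 1]{Shu}. As evidence for it, Gujral and Wang showed that such a knot minimizes reduced Khovanov rank among its proper rational tangle replacements \cite[Theorem 1]{GW}. Their argument rests on chain maps that Iltgen--Lewark--Marino obtain by computing the Bar-Natan complex of every rational tangle \cite{ILM} (see also \cite{LMZ}). A recent preprint of Cheng proves the conjecture itself, and hence the minimality theorem, using a spectral sequence to knot Floer homology and nonvanishing theorems in that theory \cite{Che}. In this note, we prove the minimality theorem directly from the cube of resolutions.

A two-strand tangle in a ball is \textit{rational} if the pair is homeomorphic to a ball with two parallel straight arcs. Two tangles with the same end points have the same \textit{connectivity} if their arcs pair up these points in the same way. A \textit{proper rational tangle replacement} exchanges two rational tangles of the same connectivity. We write $\Kh$ for integral Khovanov homology and $\rKh$ for its reduced version, and all ranks are total ranks.

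\begin{thm}\label{thm:main}
Let $K$ and $J$ be knots, where $J$ is obtained by replacing a rational tangle in $K$ by any tangle of the same connectivity. Then
\[
\rank \Kh(K) \leq \rank \rKh(K) + \rank \rKh(J).
\]
\end{thm}

\begin{cor}[Gujral--Wang]\label{cor:GW}
If a proper rational tangle replacement turns a knot $K$ into $J$, and $\Kh(K)$ has no $2$-torsion, then $\rank \rKh(K) \leq \rank \rKh(J)$.
\end{cor}

\begin{proof}[Proof of Corollary~\ref{cor:GW}]
Over $\F_2$, unreduced Khovanov homology has twice the dimension of reduced Khovanov homology \cite[Corollary 3.2.C]{Shu}. The hypothesis and the universal coefficient theorem therefore give
\[
\rank \Kh(K) = \dim \Kh(K;\F_2) = 2\dim \rKh(K;\F_2) \geq 2\rank \rKh(K).
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

The idea behind Theorem~\ref{thm:main} is that $J$ is one saddle away from a connected sum $K \# L$, where $L$ is a two-component link, and the Lee complex of $K \# L$ contains that of $K$ as a summand. Performing the saddle and then undoing it factors multiplication by $2X$ through the Lee homology of $J$. For a crossing change, such a factorization is due to Alishahi--Dowlin \cite{AD}. The closest construction to ours is Eftekhary's in knot Floer homology \cite[Section 2]{Eft}, which also inserts a class of $L$ into a cobordism to $J$. He computes his composite from a bridge presentation of $L$, whereas we return along the same saddle and need only that $L$ has two components. The rank formulas \eqref{eq:ranks} below and the comparison with $\F_2$ above follow Kotelskiy--Watson--Zibrowius \cite[Proposition 9.3]{KWZ}, and the projection in Lemma~\ref{lem:summand} comes from Bar-Natan and Morrison's proof of Lee's theorem \cite{BM}.

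Let $C(D)$ be the Lee complex of a link diagram $D$ \cite{Lee,Kho}, and let $H(D)$ be its homology. To a resolution with $k$ circles it assigns
\[
\Q[X_1,\ldots,X_k]/(X_1^2 = \cdots = X_k^2).
\]
A merge identifies two variables, and a split multiplies by the sum of the variables of the two new circles. A point $p$ on an edge of $D$ gives a chain map $X_p$, which multiplies by the variable of the circle through $p$. Letting $X$ act at a basepoint makes $C(D)$ a finitely generated free complex over $\Q[X]$. The quotients $C(D)/X$ and $C(D)/X^2$ are the reduced and unreduced Khovanov complexes over $\Q$. Our maps are not required to respect gradings.

If $S$ is the map of a saddle joining points $p$ and $q$, and $S'$ is the map of the reverse saddle, then the rules for merging and splitting give
\begin{equation}\label{eq:saddle}
S'S = X_p + X_q.
\end{equation}
In particular, since $C(D)$ is the cone of the saddle at any one crossing, the reverse saddle is a null-homotopy of $X_p + X_q$ when $p$ and $q$ lie on opposite edges at that crossing. This gives the standard fact that $X_p = \pm X_q$ on $H(D)$ whenever $p$ and $q$ are on the same component \cite{HN,AD}. When they are on different components, we may prescribe the sign on a rank one summand.

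\begin{lem}\label{lem:summand}
Let $L$ be a link diagram with basepoint $p$, let $q$ be a point on another component, and let $\varepsilon = \pm 1$. There are a cycle $z \in C(L)$ and a $\Q[X]$-linear map $\beta\colon C(L) \to \Q[X]$ that vanishes on boundaries and satisfies
\[
\beta(z) = 1, \qquad \beta(X_q z) = \varepsilon X.
\]
\end{lem}

\begin{proof}
Each component of $L$ passes through crossings an even number of times. We may therefore give the edges $e$ signs $\varepsilon_e$ that alternate along each component, with sign $+1$ at $p$ and sign $\varepsilon$ at $q$. Since $X_e^2 = X^2$, the chain map
\[
P = \prod_e \frac{X + \varepsilon_e X_e}{2X}
\]
is a projection of $C(L) \otimes_{\Q[X]} \Q(X)$ onto the subspace where $X_e = \varepsilon_e X$ for all $e$. A resolution contributes one dimension to this subspace if the signs are constant on each of its circles, and nothing otherwise. The signs around every crossing read $+,+,-,-$ in cyclic order, so exactly one resolution contributes. Thus the image of $P$ is a line with zero differential, and $P$ vanishes on boundaries.

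Let $Z \subseteq C(L)$ be the module of cycles. Clearing denominators shows that $Z$ contains a nonzero vector of this line. So $P(Z)$ is finitely generated and torsion-free of rank one, and we may identify it with $\Q[X]$. The quotient $C(L)/Z$ is free because the differential embeds it in $C(L)$. Hence $P|_Z$ extends to a map $\beta\colon C(L) \to \Q[X]$. Take any $z \in Z$ with $\beta(z) = 1$. Then $X_q z \in Z$ and $PX_q = \varepsilon X P$, so $\beta(X_q z) = \varepsilon X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Straighten the rational tangle by an isotopy of $S^3$, applied to both knots. We obtain diagrams of $K$ and $J$ that agree outside a disk, inside which $K$ consists of two vertical arcs and $J$ is a tangle diagram $T$. By the hypothesis on connectivity, $T$ joins its two left ends to each other and its two right ends to each other. Closing $T$ on the left and on the right therefore gives a link $L$ in which the points $p$ and $q$ shown below lie on different components.
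\begin{center}
\begin{tikzpicture}[thick]
\begin{scope}
  \draw (-0.35,-0.45) rectangle (0.35,0.45);
  \node at (0,0) {$T$};
  \draw (-1.4,-1) -- (-1.4,1);
  \draw (1.4,-1) -- (1.4,1);
  \draw (-0.35,0.3) -- (-0.65,0.3) arc (90:270:0.3) -- (-0.35,-0.3);
  \draw (0.35,0.3) -- (0.65,0.3) arc (90:-90:0.3) -- (0.35,-0.3);
  \fill (-1.4,0) circle (1.6pt) node[left] {$a$};
  \fill (-0.95,0) circle (1.6pt) node[right] {$p$};
  \fill (0.95,0) circle (1.6pt) node[left] {$q$};
  \fill (1.4,0) circle (1.6pt) node[right] {$b$};
  \node at (0,-1.3) {$K \sqcup L$};
\end{scope}
\begin{scope}[xshift=4.8cm]
  \draw (-0.35,-0.45) rectangle (0.35,0.45);
  \node at (0,0) {$T$};
  \draw (-1.4,1) to[out=-90,in=180] (-0.35,0.3);
  \draw (-1.4,-1) to[out=90,in=180] (-0.35,-0.3);
  \draw (1.4,-1) -- (1.4,1);
  \draw (0.35,0.3) -- (0.65,0.3) arc (90:-90:0.3) -- (0.35,-0.3);
  \draw[densely dotted] (0.95,0) -- (1.4,0);
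  \fill (0.95,0) circle (1.6pt) node[left] {$q$};
  \fill (1.4,0) circle (1.6pt) node[right] {$b$};
  \node at (0,-1.3) {$K \# L$};
\end{scope}
\draw[->] (7,0.1) -- (8.1,0.1) node[midway,above] {$S$};
\draw[<-] (7,-0.1) -- (8.1,-0.1) node[midway,below] {$S'$};
\begin{scope}[xshift=9.9cm]
  \draw (-0.35,-0.45) rectangle (0.35,0.45);
  \node at (0,0) {$T$};
  \draw (-1.4,1) to[out=-90,in=180] (-0.35,0.3);
  \draw (-1.4,-1) to[out=90,in=180] (-0.35,-0.3);
  \draw (1.4,1) to[out=-90,in=0] (0.35,0.3);
  \draw (1.4,-1) to[out=90,in=0] (0.35,-0.3);
  \node at (0,-1.3) {$J$};
\end{scope}
\end{tikzpicture}
\end{center}
Form $K \# L$ at the basepoints $a \in K$ and $p \in L$. The saddle $S$ joining $b$ to $q$ turns it into $J$. We base both $K \# L$ and $J$ on the upper left strand, so that $S$ and its reverse $S'$ are $\Q[X]$-linear. A resolution of $K \# L$ is a pair of resolutions of $K$ and $L$ with their based circles fused, so
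\[
C(K \# L) = C(K) \otimes_{\Q[X]} C(L).
\]

Since $K$ is a knot, $X_b = \varepsilon X$ on $H(K)$ for some sign $\varepsilon$. Take $z$ and $\beta$ from Lemma~\ref{lem:summand} for this sign, and define chain maps $f\colon C(K) \to C(J)$ and $g\colon C(J) \to C(K)$ by $f(c) = S(c \otimes z)$ and $g = (1 \otimes \beta)S'$. By \eqref{eq:saddle},
\[
g(f(c)) = (1 \otimes \beta)(X_b c \otimes z + c \otimes X_q z) = X_b c + \varepsilon X c.
\]
So $g_*f_* = 2\varepsilon X$ on $H(K)$, and in particular
\begin{equation}\label{eq:inclusion}
X \cdot H(K) \subseteq g_*H(J).
\end{equation}

It remains to count generators. By Lee's theorem, the homology $H$ of a knot has rank one over $\Q[X]$ \cite[Theorem 4.2]{Lee}. As $X$ has nonzero quantum degree, the graded Smith normal form splits $C(K)$, up to homotopy, into one copy of $\Q[X]$ and complexes $\Q[X] \xrightarrow{X^k} \Q[X]$ with $k \geq 1$. Say there are $m$ of these two-term complexes, of which $m'$ have $k \geq 2$, and let $n$ be the number of two-term complexes for $J$. Reducing modulo $X$ and modulo $X^2$ gives
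\begin{equation}\label{eq:ranks}
\rank \rKh(K) = 1 + 2m, \qquad \rank \rKh(J) = 1 + 2n, \qquad \rank \Kh(K) = 2 + 2m + 2m'.
\end{equation}
The module $X \cdot H(K)$ is the sum of $\Q[X]$ and $m'$ nonzero modules $\Q[X]/X^{k-1}$, so it requires $1 + m'$ generators, while $H(J)$ is generated by $1 + n$ elements. Over a principal ideal domain, passing to a quotient or a submodule does not increase the number of generators required. Thus \eqref{eq:inclusion} gives $m' \leq n$, and
\[
\rank \Kh(K) \leq 2 + 2m + 2n = \rank \rKh(K) + \rank \rKh(J). \qedhere
\]
\end{proof}

\begin{thebibliography}{KWZ19}
\small

\bibitem[AD19]{AD}
A.~Alishahi and N.~Dowlin, \emph{The Lee spectral sequence, unknotting number, and the knight move conjecture}, Topology Appl. \textbf{254} (2019), 29--38.

\bibitem[BM06]{BM}
D.~Bar-Natan and S.~Morrison, \emph{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. \textbf{6} (2006), 1459--1469.

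\bibitem[Che26]{Che}
Z.~Cheng, \emph{Khovanov torsion detects the unknot}, arXiv:2612.46750.

\bibitem[Eft24]{Eft}
E.~Eftekhary, \emph{Tangle replacements and knot Floer homology torsions}, arXiv:2410.13283.

\bibitem[GW23]{GW}
O.~S. Gujral and J.~Wang, \emph{A minimality property for knots without Khovanov 2-torsion}, arXiv:2310.06163.

\bibitem[HN13]{HN}
M.~Hedden and Y.~Ni, \emph{Khovanov module and the detection of unlinks}, Geom. Topol. \textbf{17} (2013), 3027--3076.

\bibitem[ILM21]{ILM}
D.~Iltgen, L.~Lewark, and L.~Marino, \emph{Khovanov homology and rational unknotting}, arXiv:2110.15107.

\bibitem[Kho06]{Kho}
M.~Khovanov, \emph{Link homology and Frobenius extensions}, Fund. Math. \textbf{190} (2006), 179--190.

\bibitem[KWZ19]{KWZ}
A.~Kotelskiy, L.~Watson, and C.~Zibrowius, \emph{Immersed curves in Khovanov homology}, arXiv:1910.14584.

\bibitem[Lee05]{Lee}
E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005), 554--586.

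\bibitem[LMZ24]{LMZ}
L.~Lewark, L.~Marino, and C.~Zibrowius, \emph{Khovanov homology and refined bounds for Gordian distances}, arXiv:2409.05743.

\bibitem[Shu14]{Shu}
A.~N. Shumakovitch, \emph{Torsion of Khovanov homology}, Fund. Math. \textbf{225} (2014), 343--364.

\end{thebibliography}

\end{document}
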